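\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Exact weak order for the Euler scheme of stable additive SDEs with random Besov drift, down to the scaling threshold}}
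\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the formal SDE
\[
\mathrm dX_t=b(t,X_t)\dd t+\mathrm dZ_t,\qquad X_0=x\in\R^d,
\]
with an isotropic $\alpha$-stable noise, $\alpha\in(1,2]$, and a drift of regularity $\beta<0$. The weak order known for its Euler scheme is $(\alpha-1+2\beta)/\alpha$, which vanishes at the Young threshold $\beta=(1-\alpha)/2$. We take for $b$ a periodic Gaussian field with even covariance, plus an arbitrary periodic distribution of regularity $0^-$. We prove that the same scheme then converges almost surely for all $\beta>1-\alpha$ (with $\beta\ge-1/2$ if $d=1$), and that it has order $(\alpha-1+\beta)/\alpha$ on the densities. For Gaussian drifts in dimension $d\ge2$, H\"older test functions double this order. Under a non-degeneracy condition both orders are exact. In particular, the order in total variation is exactly $1/4$ for the periodic Brox diffusion and for the drifts of the KPZ polymer and of the three-dimensional Anderson polymer.
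\end{abstract}

\section{Introduction}

Let $T>0$ and consider the \emph{formal} SDE
\begin{equation}\label{sde}
X_t=x+\int_0^tb(s,X_s)\dd s+Z_t,\qquad t\in[0,T].
\end{equation}
Here $Z$ is the $d$-dimensional L\'evy process with $\E e^{i\xi\cdot Z_t}=e^{-t|\xi|^\alpha}$, $\alpha\in(1,2]$, and $b(t,\cdot)$ is a distribution of H\"older--Besov regularity $\beta<0$. We write $g_t$ for the density of $Z_t$ and $G_t$ for the convolution with $g_t$. Two exponents are attached to \eqref{sde}:
\begin{equation}\label{gaps}
\gamma:=\alpha-1+2\beta,\qquad \delta:=\alpha-1+\beta .
\end{equation}
The noise dominates the drift at small scales as soon as $\delta>0$. This is the \emph{subcritical regime}. The Kolmogorov equation makes sense for every drift of regularity $\beta$ only when $\gamma>0$. This is the \emph{Young regime}.

Fitoussi, Issoglio and Menozzi \cite{FIM25} introduced an Euler scheme for \eqref{sde}. For $\alpha<2$ and $\gamma>0$, they proved that its density converges with any order below $\gamma/\alpha$. However, the models usually quoted to motivate \eqref{sde} lie outside the Young regime. This is the case for the Brox diffusion \cite{Bro86} and its stable version \cite{KP22}, for the continuum directed polymer \cite{DD16}, and for the polymer in a three-dimensional white noise potential \cite{CC18}.

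In all these models the roughest part of the drift is Gaussian. We determine the weak order of the scheme of \cite{FIM25} for such drifts, and find that it is governed by $\delta$ and not by $\gamma$. The scheme needs no correction term and no data other than $b$.

\subsection{Definition of the scheme}

Let $h=T/n$ and $t_k=kh$. Following \cite{FIM25}, set $X^h_0=x$ and, for $t\in(t_k,t_{k+1}]$,
\begin{equation}\label{scheme}
X^h_t=X^h_{t_k}+\mathfrak b(t_k,X^h_{t_k},t-t_k)+Z_t-Z_{t_k},\qquad
\mathfrak b(r,\cdot,s):=\int_0^sG_u\,b(r+u,\cdot)\dd u .
\end{equation}
The drift will be random and independent of $Z$. All transition densities are conditional on $b$, and from now on $\Pb$ and $\E$ refer to the drift. The transition density of the scheme is denoted by $\Gamma^h(t_k,x,t,y)$.

The equation itself is understood through regularization. A \emph{mollifier} is an even Schwartz function $\rho$ with $\int\rho=1$, and $\rho_\tau:=\tau^{-d/\alpha}\rho(\tau^{-1/\alpha}\cdot)$. We will prove that the transition densities of the classical SDEs with drifts $\rho_h*b$ have a limit $\Gamma$ which does not depend on $\rho$. Any notion of solution which is stable under mollification of the drift therefore has transition density $\Gamma$. In the Young regime this applies to the martingale solution of \cite{CdRM22}, which is the one approximated in \cite{FIM25}.

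\subsection{Euler scheme -- State of the art}

For smooth coefficients the weak order is one \cite{TT90,BT96}. For additive noise and irregular function drifts, the known orders on densities are the distance to the critical scaling divided by $\alpha$. One obtains $(\alpha-1-d/p-\alpha/r)/\alpha$ for $b\in L^r_tL^p_x$ \cite{JM24,FJM25}, and $(\alpha-1+\beta)/\alpha$ for $\beta$-H\"older drifts with $\beta\in(0,1)$ \cite{FM25}.

For distributional drifts, strong rates were obtained in \cite{DGI22,CIP23} for scalar Brownian equations and in \cite{GHR25} for fractional noise. The weak order in \cite{FIM25}, for $b\in L^r_tB^\beta_{p,q}$, is $(\gamma-d/p-\alpha/r)/\alpha$. Jourdain and Menozzi \cite{JM26} study the role of the test function, again in the Young regime. Hao and Wu \cite{HW26} obtain the order $\gamma/\alpha$ in total variation for general non-degenerate stable noises. They also treat $\gamma\le0<\delta$ when $\dv b$ is as regular as $b$, and optimizing their bound gives the order $\delta^2/(\alpha(\alpha-1))$ in that case. None of the models above satisfies this condition on the divergence.

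When $\gamma\le0$, the drift alone does not in general determine the law of the solution \cite{KP25}. For $\beta>(2-2\alpha)/3$, well-posedness is recovered by enhancing $b$ with a second-order object \cite{DD16,CC18,KP22}. In this regime, the closest quantitative result that we know is due to Geng, Gradinaru and Tindel \cite{GGT24}. They couple Sinai's walk with the Brox diffusion on the whole line, and obtain for $C^3_b$ test functions the order $1/17$ in the space mesh, that is $1/34$ in the time step. We are not aware of any earlier convergence rate for an Euler scheme in the models listed above.

\subsection{Driving noise and related density properties}

We write $A\lesssim B$ when $A\le CB$ with a deterministic constant which does not depend on $h$ or on the time scales involved. We use the weight
\[
\bar p_t(z):=\frac{t}{(t^{1/\alpha}+|z|)^{d+\alpha}}
\]
for all $\alpha\in(1,2]$. For every $k\ge0$,
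\begin{equation}\label{grad}
|\nabla^kg_t(z)|\lesssim(t^{1/\alpha}+|z|)^{-k}\,\bar p_t(z).
\end{equation}
This is clear for $\alpha=2$. For $\alpha<2$ the case $k=0$ is classical. The other cases follow because $\nabla g_t(z)$ is $-2\pi z$ times the $(d+2)$-dimensional stable density at radius $|z|$, see \cite{BJ07}. We also use the elementary bounds
\begin{equation}\label{pbar}
\bar p_s*\bar p_t\lesssim\bar p_{s+t},\qquad
\sup_{|u|\le t^{1/\alpha}}\bar p_t(z+u)\lesssim\bar p_t(z),\qquad
\int|z|^a\,\bar p_t(z)\dd z\lesssim t^{a/\alpha}\quad(0\le a\le1).
\end{equation}

\subsection{Main results}

Drifts are $2\pi$-periodic in each space variable, $\hat b_k$ denotes a Fourier coefficient, and $\cC^s=B^s_{\infty,\infty}$. We assume throughout that
\begin{equation}\label{range}
1-\alpha<\beta<0,\qquad\beta\ge-d/2 .
\end{equation}
The second inequality follows from the first unless $d=1$ and $\alpha>3/2$. We also assume that $b=b^G+b^R$, where:
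\begin{itemize}
\item[\textbf{(H1)}] $b^G$ is a centered Gaussian element of $C([0,T],\cC^s)$ for all $s<\beta$, and
\[
\sup_{t\le T}\E|\hat b^G_k(t)|^2\lesssim(1+|k|)^{-d-2\beta},\qquad k\in\mathbb Z^d.
\]
\item[\textbf{(H2)}] For all $t,t'$, the covariance $\E[b^G(t,x)\otimes b^G(t',y)]$ depends only on $x-y$ and is even.
\item[\textbf{(H3)}] Almost surely, $b^R\in C([0,T],\cC^s)$ for all $s<0$.
\end{itemize}
No decorrelation in time is required of $b^G$. The law of $b^R$ and its dependence on $b^G$ are arbitrary.

\begin{theorem}[Convergence rate on the densities in the subcritical regime]\label{thm1}
Almost surely, there is a Markov transition density $\Gamma(r,x,t,y)$, $0\le r<t\le T$, with the following property. For every $\eps>0$ there is $C=C(b,\eps)<\infty$ such that, for all $h=T/n$, $t\in(0,T]$ and $x,y\in\R^d$,
\begin{equation}\label{main}
|\Gamma^h(0,x,t,y)-\Gamma(0,x,t,y)|\le C\,h^{\frac{\delta-\eps}{\alpha}}\,\bar p_t(y-x).
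\end{equation}
For each mollifier $\rho$, the same bound holds almost surely when $\Gamma^h$ is replaced by the transition density of the SDE with drift $\rho_h*b$.
\end{theorem}

For $\kappa\in[0,1)$, define
\[
\mathcal E_\kappa(h):=\sup_{x\in\R^d}\ \sup_F\Big|\int F(y)\,(\Gamma^h-\Gamma)(0,x,T,y)\dd y\Big| ,
\]
where $F$ runs over the unit ball of $\cC^\kappa(\R^d)$ if $\kappa>0$, and of $L^\infty(\R^d)$ if $\kappa=0$. Thus $\mathcal E_0$ is the error in total variation. Set $\kappa_*:=\min(\delta,\beta+d/2)$, and note that $\kappa_*=\delta$ when $d\ge2$.

\begin{theorem}[Gain from the test function]\label{thm2}
Let $0<\kappa\le\kappa_*$, and assume that $b^R\in C([0,T],\cC^\kappa)$ almost surely. Then, almost surely, for every $\eps>0$,
\[
\mathcal E_\kappa(h)\le C(b,\eps)\,h^{\frac{\delta+\kappa-\eps}{\alpha}} .
\]
In particular, for $d\ge2$ and $b=b^G$, the scheme has every order below $2\delta/\alpha$ for test functions in $\cC^\delta$.
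\end{theorem}

The lower bound requires that $\dv b^G$ is no smoother than (H1) predicts:
\begin{itemize}
\item[\textbf{(ND)}] There is $c>0$ such that $W:=\int_0^TG_{T-u}\dv b^G(u)\dd u$ satisfies $\E|\hat W_k|^2\ge c|k|^{-d-2\delta}$ for all large $|k|$.
\end{itemize}
If $b^G$ does not depend on time, this amounts to $\E|k\cdot\hat b^G_k|^2\ge c|k|^{2-d-2\beta}$.

\begin{theorem}[The orders are exact]\label{thm3}
Assume (ND). Almost surely, for all $\kappa\in[0,1)$ and $\eps>0$,
\[
\mathcal E_\kappa(h)\ge h^{\frac{\delta+\kappa+\eps}{\alpha}}\qquad\text{for all small }h.
\]
The same bound holds for every approximation whose law at time $T$ is the convolution of a probability measure with $g_h$. Consequently $\log\mathcal E_\kappa(h)/\log h\to(\delta+\kappa)/\alpha$ almost surely, both for $\kappa=0$ and in the setting of Theorem \ref{thm2}.
\end{theorem}

\begin{remark}[About the models covered]\label{rem-models}
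(a) A time-independent stationary centered Gaussian field satisfies (H1) as soon as its Fourier coefficients obey the stated bound. Its covariance is automatically even if $d=1$, if its components are independent, or if it is the gradient of a stationary field.

(b) \emph{Brox diffusions.} Periodic white noise in dimension one satisfies (H1), (H2) and (ND) with $\beta=-1/2$. The exact order in total variation is therefore $1-3/(2\alpha)$ for all $\alpha\in(3/2,2]$, and it equals $1/4$ in the Brownian case. The paracontrolled theory of \cite{KP22} applies to this drift when $\alpha>7/4$.

(c) \emph{Polymers.} Let $\alpha=2$. Let $\xi$ be a periodic space-time white noise with $d=1$, or a periodic spatial white noise with $d=3$. Let $\mathsf h$ solve the renormalized equation $\partial_t\mathsf h=\Delta\mathsf h+|\nabla\mathsf h|^2+\xi$, and let $Y$ solve $\partial_tY=\Delta Y+\xi$, both starting from $0$. The polymer of length $T'>T$ has drift $b(t)=2\nabla\mathsf h(T'-t)$ \cite{DD16,CC18}. By the solution theories of \cite{Hai13} and \cite{CC18} respectively, $\mathsf h-Y$ is continuous at positive times with values in $\cC^s$, for all $s<1$. Hence (H3) holds with $b^G(t)=2\nabla Y(T'-t)$. The formula $\hat Y_k(t)=\int_0^te^{-(t-u)|k|^2}\hat\xi_k(u)\dd u$ gives (H1), (H2) and (ND) with $\beta=-1/2$. The exact order in total variation is again $1/4$.
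\end{remark}

\begin{remark}[About the convergence rate]
The order $\delta/\alpha$ extends the formula of \cite{FM25} to negative $\beta$. In the Young regime it exceeds $\gamma/\alpha$ by $|\beta|/\alpha$, and the order $2\delta/\alpha$ exceeds $\gamma/\alpha$ by $1-1/\alpha$. How to benefit from a smooth test function was left open in \cite{FIM25}. Theorem \ref{thm2} answers this for Gaussian drifts. For $\alpha=2$, $d\ge2$ and $\beta\uparrow0$, the resulting order tends to the classical value $1$.
\end{remark}

\begin{remark}[About the scope]
Our results concern almost every realization of a random drift. They do not contain the theorem of \cite{FIM25}, which holds for every drift in its class. We do not treat non-periodic drifts, nor the case $d=1$, $\beta<-1/2$, and we prove no moment bound on $C(b,\eps)$. For $\alpha=2$ the weight in \eqref{main} is polynomial and not Gaussian.
\end{remark}

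The proof in \cite{FIM25} pairs $b$ with heat kernels in a Duhamel formula, which requires $\gamma>0$. We never form such a pairing. We compare two approximations on blocks of time of increasing lengths. When blocks are merged, only one feature of a transition kernel is amplified, namely its mean displacement. By (H2), the mean displacement has zero expectation. By the Gaussian Poincar\'e inequality, its fluctuations are controlled by its response to Cameron--Martin shifts of the drift. These shifts are \emph{functions}, with the same subcritical scaling as $b$. The response can thus be estimated using only the bounds already obtained on shorter blocks.

Several of these ideas come from other fields. The multiscale analysis of a transition kernel, with a symmetry removing the effective velocity, goes back to Bricmont and Kupiainen \cite{BK91}; see \cite{Kup16} for a small-scale version for stochastic PDEs. The inductive use of a Poincar\'e inequality in subcritical problems is due to Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT24}; see also \cite{HS24}. The notation $\prec$ below is borrowed from random matrix theory \cite{EKY13}.

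Section \ref{sec-besov} gathers facts on Besov spaces and on the drift. Section \ref{sec-tools} states the kernel estimates. Theorem \ref{thm1} is proved in Section \ref{sec-main}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec-test}. The technical lemmas are proved in Section \ref{sec-lemmas}.

\section{About Besov spaces and related controls on the drift}\label{sec-besov}

From now on
\[
\nu:=1-\frac1\alpha,\qquad\vartheta:=\frac\delta\alpha=\nu+\frac\beta\alpha,\qquad\text{so that}\quad0<\vartheta<\nu\le\frac12 .
\]

\subsection{Definition and related properties}

Let $(\Pi_j)_{j\ge-1}$ be radial Littlewood--Paley blocks on $\R^d$. For $p<\infty$, the $L^p$ norm is only applied to periodic functions and is taken over a period. We set
\[
\|f\|_{\B^s_p}:=\sup_j2^{js}\|\Pi_jf\|_{L^p}\quad(s\ne0),\qquad\B^0_p:=L^p .
\]
The norm of a time-dependent function always includes a supremum over time. All these norms are translation invariant. The following facts are standard, see \cite[Chapter 2]{BCD11} and \cite{KP22}.
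\begin{itemize}
\item \emph{Smoothing.} For $t\le T\vee1$ and $s\le s'$,
\begin{equation}\label{smooth}
\|G_tf\|_{\B^{s'}_p}+\|\rho_t*f\|_{\B^{s'}_p}\lesssim t^{-\frac{s'-s}\alpha}\|f\|_{\B^s_p},\qquad
\|G_tf\|_{\B^s_\infty}\lesssim t^{-\frac d{\alpha p}}\|f\|_{\B^s_p},
\end{equation}
and for $j\ge0$,
\begin{equation}\label{expdecay}
\|G_t\Pi_jf\|_{L^\infty}\lesssim e^{-ct2^{j\alpha}}\|\Pi_jf\|_{L^\infty}.
\end{equation}
\item \emph{Products.} Let $0<\sigma<\sigma'<1$ or $\sigma=\sigma'=0$, and let $1/p=1/p_1+1/p_2\le1$. For $s\in\{\sigma',-\sigma\}$,
\begin{equation}\label{product}
\|f_1f_2\|_{\B^s_p}\lesssim\|f_1\|_{\B^{\sigma'}_{p_1}}\|f_2\|_{\B^s_{p_2}} .
\end{equation}
\item \emph{Differences.} For $0<s<1$, the norm of $\B^s_p$ is equivalent to
\begin{equation}\label{diff}
\|f\|_{L^p}+\sup_{u\ne0}|u|^{-s}\|f(\cdot+u)-f\|_{L^p}.
\end{equation}
Moreover $\|f(\cdot+u)-f\|_{\cC^s}\lesssim|u|^s\|f\|_{\cC^{2s}}$.
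\end{itemize}

\subsection{Controls for the Gaussian drift}

An event depending on $h$ has \emph{overwhelming probability} if its complement has probability $O(h^M)$ for every $M$. For random $U_h\ge0$ and deterministic $L_h>0$, we write $U_h\prec L_h$ if, for each $\eps>0$, $U_h\le h^{-\eps}L_h$ with overwhelming probability. This relation is stable under finite sums and products, and it absorbs powers of $\log(1/h)$. By Fernique's theorem,
\begin{equation}\label{fernique}
\|b^G\|_{\cC^s}\prec1\qquad\text{for all }s<\beta .
\end{equation}

By (H2), for every $x\in\R^d$,
\begin{equation}\label{reflect}
(t,y)\mapsto-b^G(t,2x-y)\quad\text{has the same law as }b^G.
\end{equation}

Let $\mathcal H_1$ be the unit ball of the Cameron--Martin space of $b^G$. For $f\in\mathcal H_1$ and a smooth periodic $\phi$, stationarity and (H1) give
\[
|\langle f(t),\phi\rangle|^2\le\E|\langle b^G(t),\phi\rangle|^2\lesssim\|\phi\|^2_{H^{-\beta-d/2}} .
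\]
So $\mathcal H_1$ is bounded in $H^{\beta+d/2}$, uniformly in time. By the Sobolev and Besov embeddings,
\begin{equation}\label{CM}
\mathcal H_1\text{ is bounded in }\B^{\beta+d/q}_q\text{ for every }q\in[2,\infty].
\end{equation}
Finally we recall the Gaussian Poincar\'e inequality in $L^n$ \cite{Pis86}. Let $\Phi$ be a real $C^1$ function with bounded derivative on $C([0,T],\cC^s)$, for some $s<\beta$. Then, for $n\ge2$,
\begin{equation}\label{poincare}
\E|\Phi(b^G)-\E\Phi(b^G)|^n\le C_n\,\E\sup_{f\in\mathcal H_1}|D\Phi(b^G)f|^n .
\end{equation}

\section{Tools for the proof of Theorem \ref{thm1}}\label{sec-tools}

\subsection{Kernels and their products}

We treat two cases at once:
\[
\text{Case I: }\ \sigma=\sigma'=0,\qquad\qquad\text{Case II: }\ 0<\sigma<\sigma'<\kappa_* .
\]
Case I leads to Theorem \ref{thm1} and Case II to Theorem \ref{thm2}. Define $q\in[2,\infty)$ by $d/q=\sigma'-\beta$, and set
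\[
\sX:=\B^{\sigma'}_\infty,\qquad\sY:=\B^{-\sigma}_\infty,\qquad\sX_q:=\B^{\sigma'}_q,\qquad\sY_q:=\B^{-\sigma}_q .
\]
In Case I these spaces are just $L^\infty$ and $L^q$. By \eqref{product}, multiplication by an element of $\sX$ preserves each of them, and $\sY\cdot\sX_q\subset\sY_q$.

A \emph{kernel of duration} $t>0$ is a bounded measurable function $A(r,x,y)$ such that $A(r,\cdot,\cdot+z)$ is periodic for all $z$. The variable $r$ is the starting time. Unless stated otherwise, it ranges over the points of $h\N$ with $r+t\le T$, and it is often omitted. If $A$ has duration $t$ and $B$ has duration $t'$, their product is the kernel of duration $t+t'$ given by
\[
AB(r,x,y):=\int A(r,x,w)B(r+t,w,y)\dd w .
\]
Kernels act on functions by $A\phi(x)=\int A(x,y)\phi(y)\dd y$. We identify $G_t$ with the kernel $g_t(y-x)$. For $\sE=\B^s_p$ and $A$ of duration $t$, put
\[
\|A\|_\sE:=\sup_{r,z}\frac{\|A(r,\cdot,\cdot+z)\|_\sE}{\bar p_t(z)},\qquad\|A\|:=\|A\|_{L^\infty},\qquad
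m(A)(r,x):=\int z\,A(r,x,x+z)\dd z .
\]
We call $m(A)$ the \emph{mean displacement}. It satisfies $\|m(A)\|_\sE\lesssim t^{1/\alpha}\|A\|_\sE$.

Write $AB(x,x+z)=\int A(x,x+u)B(x+u,x+z)\dd u$. Minkowski's inequality, translation invariance and \eqref{pbar} then give
\begin{equation}\label{kprod}
\|AB\|_\sE\le\mathfrak c\,\|A\|_{\sE_1}\|B\|_{\sE_2}
\end{equation}
whenever pointwise multiplication is bounded from $\sE_1\times\sE_2$ to $\sE$. The constant $\mathfrak c\ge1$ does not depend on the durations. Likewise, multiplication by $G_s$ on either side is bounded for every norm $\|\cdot\|_\sE$, uniformly in $s$.

\begin{lemma}[Perturbation of a product]\label{lem-pert}
For $1\le i\le n$, let $U_i,V_i$ be two kernels of the same duration with $\|V_i-U_i\|_\sX\le u$. Let $M\ge1$. Assume that $\|U_i\cdots U_j\|_\sX\le M$ for all $i\le j$, and that $2\mathfrak c^2Mnu\le1$. Then
\[
\|V_1\cdots V_n-U_1\cdots U_n\|_\sX\le2\mathfrak c^2M^2nu .
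\]
\end{lemma}
\begin{proof}
Expand the product of the $U_i+(V_i-U_i)$. There are at most $n^k$ terms with $k$ differences. By \eqref{kprod}, each has norm at most $M(\mathfrak c^2Mu)^k$. Now sum over $k\ge1$.
\end{proof}

Let $K\ge2$ be an integer. For kernels $V,V',A$ of duration $t$, define
\[
S^{V,V'}A:=\sum_{j=0}^{K-1}V^jA\,(V')^{K-1-j},\qquad S:=S^{G_t,G_t}.
\]
Then $V^K-(V')^K=S^{V,V'}(V-V')$, and $S^{V,V}$ is the derivative of $V\mapsto V^K$. Suppose that $\|V-G_t\|_\sX$ and $\|V'-G_t\|_\sX$ are at most $u$, and that $Ku$ is small enough. Lemma \ref{lem-pert} gives $\|V^j-G_{jt}\|_\sX\lesssim Ku$ for $1\le j\le K$, and the same for $V'$. Therefore, for $\sE\in\{\sX,\sY,\sX_q,\sY_q\}$ and $1\le j\le K$,
\begin{gather}
\|S^{V,V'}A-SA\|_\sE\lesssim K^2u\,\|A\|_\sE,\label{nl1}\\
\|V^j-(V')^j\|_\sY\lesssim K\|V-V'\|_\sY,\qquad
\|S^{V,V}A-S^{V',V'}A\|_{\sY_q}\lesssim K^2\|V-V'\|_\sY\|A\|_{\sX_q}.\label{nl2}
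\end{gather}
In Case I, \eqref{nl1} holds with $\sE=L^p$ for every $p$.

\begin{lemma}[Only the mean displacement is amplified]\label{lem-lin}
Let $A$ have duration $t$ and satisfy $A1=0$. For every $\sE=\B^s_p$, with a constant independent of $K$,
\[
\|SA\|_\sE\lesssim(\log K)^2\|A\|_\sE+K^\nu\,t^{-1/\alpha}\|G_tm(A)\|_\sE .
\]
In particular, $\|SA\|_\sE\lesssim K^\nu\|A\|_\sE$.
\end{lemma}

\subsection{Estimates for one time step}

A \emph{step} consists of a linear regularization $\cM$ of the drift, together with a kernel $Q[a]$ of duration $h$ which depends on a bounded vector field $a$. We consider two kinds.
\begin{itemize}
\item The \emph{Euler step}: $\cM b(r,\cdot)=h^{-1}\mathfrak b(r,\cdot,h)$ and $Q[a](r,x,y)=g_h(y-x-ha(r,x))$.
\item The \emph{exact steps}: $\cM b=\rho_\tau*b$ for a fixed mollifier and some $\tau\in[h,2h]$. Here $Q[a](r,\cdot,\cdot)$ is the transition density from time $r$ to time $r+h$ of the SDE with drift $a$.
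\end{itemize}
In both cases \eqref{smooth} yields
\begin{equation}\label{M}
\|\cM f\|_{\B^{s'}_p}\lesssim h^{-\frac{s'-s}\alpha}\|f\|_{\B^s_p},\qquad0\le s'-s<\alpha .
\end{equation}
Objects attached to a second step of the same length carry a prime.

A \emph{$k$-linear average of weight $w$} is a kernel, of some duration $t$, of the form
\[
\mathcal T(f_1,\dots,f_k)(r,x,x+z)=\int f_1(r+s_1,x+u_1)\otimes\dots\otimes f_k(r+s_k,x+u_k)\cdot\omega_z(\mathrm ds,\mathrm du),
\]
where $\omega_z$ is a tensor-valued measure of total variation at most $w\,\bar p_t(z)$. By Minkowski's inequality, every estimate for the product of $f_1,\dots,f_k$ in translation invariant norms holds for $\mathcal T$, with an extra factor $w$. By \eqref{pbar}, the weights multiply, up to a constant, when such kernels are multiplied.

\begin{lemma}[Regularity and consistency of a step]\label{lem-step}
There is $c_0>0$ such that the following holds.
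\begin{itemize}
\item[(i)] If $h^\nu\|a\|_{L^\infty}\le c_0$, then for $k\in\{1,2,3\}$ and $p\in[1,\infty]$,
\[
\|D^kQ[a](\phi_1,\dots,\phi_k)\|_{L^p}\lesssim h^{k\nu}\|\phi_1\|_{L^p}\prod_{i=2}^k\|\phi_i\|_{L^\infty}.
\]
\item[(ii)] For $k\in\{1,2\}$, $D^kQ[0]$ is a $k$-linear average of weight $\lesssim h^{k\nu}$. For two steps, the difference
\[
\cB_k(f_1,\dots,f_k):=D^kQ[0](\cM f_1,\dots,\cM f_k)-D^kQ'[0](\cM'f_1,\dots,\cM'f_k)
\]
is a finite sum of $k$-linear averages of weight $\lesssim h^{k\nu+1/\alpha}$, in each of which one argument $f_i$ is replaced by $\nabla f_i$.
\end{itemize}
\end{lemma}

\subsection{Controls for the mean displacement}

Fix an odd function $\psi\in C_c^\infty(\R^d,\R^d)$ with $|\psi|\le c_0$ and $\psi(v)=v$ for $|v|\le c_0/2$. For a positive $t\in h\N$ and a direction $f$, set
\[
P_t(b):=Q\big[h^{-\nu}\psi(h^\nu\cM b)\big]^{t/h},\qquad
\dot P_t:=DP_t(b)f,\qquad\Lambda_t:=DP_t(0)f,\qquad R_t:=\dot P_t-\Lambda_t .
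\]
The kernel $P_t$ is Markov, so $\dot P_t$, $\Lambda_t$ and $R_t$ annihilate constants.

To handle $b^R$, we fix a deterministic convex set $\cK\ni0$ of periodic drifts. In Case I, it is bounded in $C([0,T],\cC^s)$ for every $s<0$. In Case II, it is bounded in $C([0,T],\cC^{\sigma'})$. Let $\cD:=\cK\cup\mathcal H_1$. By \eqref{CM}, the set $\cD$ is bounded in $\cC^\beta$. It is also bounded in $\B^s_q$ for every $s<0$ in Case I, and in $\sX_q$ in Case II.

\emph{In every bound written with $\prec$, the supremum over $b\in b^G+\cK$ and $f\in\cD$ is understood.} With this convention, \eqref{fernique} and \eqref{M} give
\begin{equation}\label{Mb}
h^\nu\|\cM b\|_{L^\infty}\prec h^\vartheta,\qquad h^\nu\|\cM b\|_\sX\prec h^{\vartheta-\sigma'/\alpha},\qquad\|\cM f\|_{\sX_q}\prec1 .
\end{equation}
With overwhelming probability, the cutoff $\psi$ is therefore inactive in a neighbourhood of $b^G+\cK$. On that event $P_t(b)$ is the transition density of the scheme, or of the mollified equation.

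\begin{lemma}[Consistency of the linear responses]\label{lem-cons}
Let $t\in h\N\cap(0,1]$, $p\in[1,\infty]$, and $s,s'\in(-1,1)$. For two steps,
\[
\|G_tm(\Lambda_t-\Lambda'_t)\|_{\B^s_p}\lesssim h\,t^{\frac{s'-s}\alpha}\|f\|_{\B^{s'}_p}.
\]
\end{lemma}

\begin{lemma}[The response controls the mean displacement]\label{lem-conc}
Let $t\in h\N\cap(0,1]$ and $L\ge h^2$ be deterministic, and let $|s|<1$. Let $F(b)$ be either $G_tm(P_t(b))$ or $G_tm(P_t(b)-P'_t(b))$. Then
\[
\|DF(b)f\|_{\B^s_\infty}\prec L\quad\Longrightarrow\quad\|F(b)\|_{\B^s_\infty}\prec L .
\]
\end{lemma}

\section{Proof of Theorem \ref{thm1}}\label{sec-main}

The main part of the proof compares two approximations up to a time $t_*$ which is a small power of $h$. Going from $t_*$ to $T$ then only costs a factor of order $1/t_*$. Set
\[
\mu:=\frac{\delta-\sigma'}\alpha=\nu-\frac d{\alpha q}>0,\qquad e_h:=h^{\frac{\delta+\sigma}\alpha}=h^{\nu+\frac{\beta+\sigma}\alpha}.
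\]

\begin{propo}[Comparison up to a mesoscopic time]\label{prop}
Let $0<\eta<\mu/5$ and $t_*:=h^{5\eta/\mu}$. In Cases I and II, for any two steps,
\[
\max_{t\in h\N\cap(0,t_*]}\|P_t-P'_t\|_\sY\prec h^{-2\eta}e_h .
\]
\end{propo}

\subsection{Decomposition into scales}

Let $K:=\lceil h^{-\eta}\rceil$, and consider the scales $t=hK^i\le t_*$. There are at most $1+1/\eta$ of them, and they satisfy
\begin{equation}\label{small}
K^4t^\mu\lesssim h^\eta .
\end{equation}
We prove the following five bounds by induction on $i$, the first two for both steps:
\begin{align}
\|P_t-G_t\|_\sX&\prec Kt^\mu,\label{A}\\
\|\dot P_t\|_{\sX_q}&\prec t^\nu,\label{B}\\
\|P_t-P'_t\|_\sY&\prec Ke_h,\label{C}\\
\|\Lambda_t-\Lambda'_t\|_{L^q}&\prec Kh^{\nu+\sigma'/\alpha},\label{D}\\
\|R_t-R'_t\|_{\sY_q}&\prec K^4e_h\,t^\nu.\label{E}
\end{align}
Since the number of scales is bounded independently of $h$, the relation $\prec$ may be used at each of them. We run the whole induction in Case I first. The scales of Case II are among those of Case I for the same $\eta$ and $\cK$. Hence in both cases we may use
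\begin{equation}\label{A0}
\|P_t-G_t\|\prec Kt^\vartheta,
\end{equation}
which is \eqref{A} in Case I.

These bounds imply Proposition \ref{prop}. Indeed, let $t\in h\N\cap(0,t_*]$ and write $t/h$ in base $K$. Then $P_t$ is a product of a bounded number of kernels $(P_{hK^i})^{n_i}$ with $n_i<K$, and so is $P'_t$. By \eqref{A}, \eqref{small} and Lemma \ref{lem-pert}, these factors are bounded in $\sX$ with overwhelming probability. By \eqref{nl2} and \eqref{C}, corresponding factors differ by $\prec K^2e_h$ in $\sY$, uniformly in the digits $n_i$. We conclude with \eqref{kprod}.

\subsection{The first scale}

Let $t=h$ and $a=\cM b$. We work on the event where the cutoff is inactive. The map $a\mapsto Q[a]$ commutes with translations in space. We apply Lemma \ref{lem-step}(i) between $0$ and $a$, and in Case II also between $a$ and its translates. By \eqref{diff},
\[
\|P_h-G_h\|_\sX\lesssim h^\nu\|a\|_\sX,\qquad
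\|\dot P_h\|_{\sX_q}\lesssim h^\nu\big(1+h^\nu\|a\|_\sX\big)\|\cM f\|_{\sX_q}.
\]
Together with \eqref{Mb}, this proves \eqref{A} and \eqref{B}. The same lemma gives $\|P_h-G_h\|\prec h^\vartheta$, $\|\Lambda_h\|_{L^q}\prec h^\nu$ and $\|R_h\|_{L^q}\prec h^{\nu+\vartheta}$. This proves \eqref{C}--\eqref{E} in Case I.

In Case II we need cancellations between the two steps. We have $\Lambda_h-\Lambda'_h=\cB_1(f)$. By Taylor's formula and Lemma \ref{lem-step}(i),
\[
\|P_h-P'_h-\cB_1(b)\|\prec h^{2\vartheta},\qquad
\|R_h-R'_h-\cB_2(b,f)\|_{L^q}\prec h^{\nu+2\vartheta}.
\]
These remainders are admissible, because $\sigma<\delta$ implies $h^{2\vartheta}\le e_h$.

Write $f=f_<+f_>$, where $f_<$ is the sum of the blocks $\Pi_jf$ with $2^j\le h^{-1/\alpha}$, and split $b$ in the same way. Since $\beta+\sigma<1$ and $0<\sigma'<1$, Bernstein's inequality, \eqref{fernique} and \eqref{Mb} give
\begin{gather*}
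\|\cM b_>\|_\sY+\|\cM'b_>\|_\sY+h^{1/\alpha}\|\nabla b_<\|_\sY\prec h^{\frac{\beta+\sigma}\alpha},\qquad\|b_<\|_{L^\infty}\prec h^{\frac\beta\alpha},\\
\|f_>\|_{L^q}+h^{1/\alpha}\|\nabla f_<\|_{L^q}\lesssim h^{\frac{\sigma'}\alpha},\qquad\|f_<\|_{\sX_q}\lesssim1 .
\end{gather*}
We now apply Lemma \ref{lem-step}(ii). If one argument of $\cB_k$ is $b_>$ or $f_>$, we bound the two terms of $\cB_k$ separately. Otherwise we use the representation with a gradient. For $k=1$ this yields
\[
\|\cB_1(b)\|_\sY\prec h^{\nu+\frac{\beta+\sigma}\alpha}=e_h,\qquad\|\cB_1(f)\|_{L^q}\lesssim h^{\nu+\frac{\sigma'}\alpha},
\]
which proves \eqref{C} and \eqref{D}. For $k=2$ we use $\sY\cdot\sX_q\subset\sY_q$ and $L^\infty\cdot L^q\subset L^q\subset\sY_q$:
\begin{align*}
\|\cB_2(b,f_>)\|_{\sY_q}&\prec h^{2\nu+\frac{\beta+\sigma'}\alpha},\qquad
\|\cB_2(b_>,f_<)\|_{\sY_q}\prec h^{2\nu+\frac{\beta+\sigma}\alpha},\\
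\|\cB_2(b_<,f_<)\|_{\sY_q}&\lesssim h^{2\nu+\frac1\alpha}\big(\|\nabla b_<\|_\sY\|f_<\|_{\sX_q}+\|b_<\|_{L^\infty}\|\nabla f_<\|_{L^q}\big)\prec h^{2\nu+\frac{\beta+\sigma}\alpha}.
\end{align*}
Each right-hand side is at most $h^\nu e_h$, and \eqref{E} follows.

\subsection{From one scale to the next}

Assume \eqref{A}--\eqref{E} at a scale $t$ with $Kt\le t_*$, and write $P=P_t$, $P'=P'_t$. By \eqref{A} and \eqref{small}, the estimates \eqref{nl1} and \eqref{nl2} apply with overwhelming probability, with some $u\prec Kt^\mu$ such that $K^2u\le1$.

\paragraph{Mean displacements.}
By \eqref{smooth} and \eqref{B},
\[
t^{-1/\alpha}\|G_tm(\dot P_t)\|_\sX\lesssim t^{-\frac d{\alpha q}}\|\dot P_t\|_{\sX_q}\prec t^\mu .
\]
Next write $\dot P_t-\dot P'_t=(\Lambda_t-\Lambda'_t)+(R_t-R'_t)$. For the first part we use Lemma \ref{lem-cons} with $(p,s,s')=(\infty,-\sigma,\beta)$. For the second we use \eqref{smooth} and \eqref{E}. This gives
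\[
t^{-1/\alpha}\|G_tm(\dot P_t-\dot P'_t)\|_\sY\prec h\,t^{\frac{\beta+\sigma-1}\alpha}+K^4t^\mu e_h\lesssim e_h ,
\]
where the last inequality follows from $t\ge h$ and \eqref{small}. Lemma \ref{lem-conc} now shows that
\begin{equation}\label{means}
t^{-1/\alpha}\|G_tm(P)\|_\sX\prec t^\mu,\qquad t^{-1/\alpha}\|G_tm(P-P')\|_\sY\prec e_h .
\end{equation}

\paragraph{Transition kernels.}
We have $P_{Kt}-G_{Kt}=S^{P,G_t}(P-G_t)$ and $P_{Kt}-P'_{Kt}=S^{P,P'}(P-P')$. Since $m(G_t)=0$, the bound \eqref{nl1}, Lemma \ref{lem-lin} and \eqref{means} give
\[
\|P_{Kt}-G_{Kt}\|_\sX\prec Kt^\mu+K^\nu t^\mu,\qquad\|P_{Kt}-P'_{Kt}\|_\sY\prec Ke_h+K^\nu e_h .
\]
This proves \eqref{A} and \eqref{C} at scale $Kt$.

\paragraph{Responses.}
Since $\dot P_{Kt}=S^{P,P}\dot P_t$, the bound \eqref{nl1} and Lemma \ref{lem-lin} give $\|\dot P_{Kt}\|_{\sX_q}\prec K^\nu t^\nu$, which is \eqref{B}.

Next, $\Lambda_{Kt}-\Lambda'_{Kt}=S(\Lambda_t-\Lambda'_t)$. We apply Lemma \ref{lem-cons} with $p=q$ and $s=0$, taking $s'=\sigma'$ in Case II, and $s'<0$ arbitrarily close to $0$ in Case I. It gives
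\[
t^{-1/\alpha}\|G_tm(\Lambda_t-\Lambda'_t)\|_{L^q}\prec h\,t^{\frac{\sigma'-1}\alpha}\le h^{\nu+\frac{\sigma'}\alpha}.
\]
Hence \eqref{D} at scale $Kt$ follows from Lemma \ref{lem-lin}.

Finally,
\[
R_{Kt}-R'_{Kt}=S^{P,P}(R_t-R'_t)+(S^{P,P}-S)(\Lambda_t-\Lambda'_t)+(S^{P,P}-S^{P',P'})\dot P'_t .
\]
By \eqref{nl1}, Lemma \ref{lem-lin} and \eqref{E}, the first term is $\prec K^\nu K^4e_ht^\nu$ in $\sY_q$. We estimate the second term in $L^q$, using the Case I form of \eqref{nl1} together with \eqref{A0} and \eqref{D}. It is
\[
\prec K^2\cdot Kt^\vartheta\cdot Kh^{\nu+\sigma'/\alpha}\le K^4e_h\,t^\nu,
\]
because $t^\vartheta h^\nu\le h^\vartheta t^\nu$. By \eqref{nl2}, \eqref{C} and \eqref{B}, the third term is $\prec K^3e_ht^\nu$ in $\sY_q$. This proves \eqref{E} at scale $Kt$, and completes the proof of Proposition \ref{prop}.\qed

\subsection{Closing the argument: macroscopic times}\label{sec-macro}

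We use Case I. By (H3), we can choose constants $M_k$ such that $b^R$ belongs to
\[
\cK=\{f:\ \|f\|_{C([0,T],\cC^{-1/k})}\le M_k\text{ for all }k\ge1\}
\]
with probability as close to one as we wish. It is thus enough to argue on the event $\{b^R\in\cK\}$. In this subsection and in Section \ref{sec-test}, constants $C$ and the meaning of ``small $h$'' may depend on $b$, unless stated otherwise. For a transition density $U$, we write $U_{r,t}(x,y)=U(r,x,t,y)$. This is a kernel of duration $t-r$ with the single starting time $r$.

Fix a mollifier $\rho^0$ whose Fourier transform equals $1$ near the origin. Let $\tau_j=T2^{-j}$, and let $H^j$ be the transition density of the SDE with drift $\rho^0_{\tau_j}*b$. For $h=T/n$, we say that $(V,U)$ is a \emph{pair of step $h$} if:
\begin{itemize}
\item $U=H^j$, with $\tau_j\in(h,2h]$;
\item $V$ is $\Gamma^h$, or the transition density for the drift $\rho_h*b$, or that for the drift $\rho^0_h*b$.
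\end{itemize}
In particular $(H^{j+1},H^j)$ is a pair of step $\tau_{j+1}$. When $V=\Gamma^h$, starting times are grid points.

\paragraph{Short intervals.}
Let $\eta$ be small and rational. By Proposition \ref{prop} and the Borel--Cantelli lemma, almost surely, every pair of small step satisfies
\begin{equation}\label{meso}
\|V_{r,t}-U_{r,t}\|\le h^{\vartheta-3\eta}
\end{equation}
for all grid points $r<t$ with $t-r\le t_*$. Moreover, \eqref{smooth} gives $|\mathfrak b(r,z,s)|\le Cs^{1/\alpha+\vartheta-\eta}$, and $s^\nu\|\rho_\tau*b\|_{L^\infty}\le Cs^{\vartheta-\eta}$ for $s\le\tau$. Lemma \ref{lem-step}(i), applied to a step of small length $s$, therefore shows that
\begin{equation}\label{short}
\|V_{r,r+s}-G_s\|\le Cs^{\vartheta-\eta}\quad(s\le h),\qquad\|H^j_{r,r+s}-G_s\|\le Cs^{\vartheta-\eta}\quad(s\le\tau_j).
\end{equation}
So, for small $h$, \eqref{meso} also holds whenever $t-r\le h$.

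Any interval $[r,t]\subset[0,T]$ splits into $O(1/t_*)$ intervals of these two kinds. Let $\vartheta':=\vartheta-3\eta-5\eta/\vartheta$, which is positive for small $\eta$. Lemma \ref{lem-pert} provides a \emph{deterministic} constant $C_1$ with the following property. If $\|U_{r',t'}\|\le M$ for all $[r',t']\subset[r,t]$, where $M\ge1$ and $C_1Mh^{\vartheta'}\le1$, then
\begin{equation}\label{macro}
\|V_{r,t}-U_{r,t}\|\le C_1M^2h^{\vartheta'} .
\end{equation}

\paragraph{A uniform heat kernel bound.}
Let $M_0:=1+\|G_1\|$, and note that $\|G_s\|$ does not depend on $s$. Choose $j_0$ so large that \eqref{meso} holds for all $h\le\tau_{j_0}$, that
\[
C_1(M_0+1)^2\sum_{j>j_0}\tau_j^{\vartheta'}\le1,
\]
and that $\|H^{j_0}_{r,t}\|\le M_0$ whenever $t-r\le\tau_{j_0}$. The last condition can be met by \eqref{short}. We apply \eqref{macro} successively to the pairs $(H^{j+1},H^j)$, and obtain $\|H^j_{r,t}\|\le M_0+1$ for all $j\ge j_0$ and $t-r\le\tau_{j_0}$. By the Chapman--Kolmogorov identity and \eqref{kprod},
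\[
\sup_{j\ge j_0}\ \sup_{0\le r<t\le T}\|H^j_{r,t}\|\le\big(\mathfrak c(M_0+1)\big)^{2^{j_0}}<\infty .
\]

\paragraph{Conclusion.}
We can now apply \eqref{macro} on every interval. Since $\vartheta'\to\vartheta$ as $\eta\to0$, we obtain, for every $\eps>0$ and every pair of small step,
\begin{equation}\label{pair}
\|V_{r,t}-U_{r,t}\|\le Ch^{\vartheta-\eps},\qquad0\le r<t\le T .
\end{equation}
In particular $(H^j)$ is a Cauchy sequence. Its limit $\Gamma$ is a Markov transition density, and
\begin{equation}\label{limit}
\|\Gamma_{r,t}\|\le C,\qquad\|H^j_{r,t}-\Gamma_{r,t}\|\le C\tau_j^{\vartheta-\eps}.
\end{equation}
Together, \eqref{pair} and \eqref{limit} prove both assertions of Theorem \ref{thm1} for small $h$. For each of the finitely many remaining values of $h$, we have $\sup_{r<t}\|V_{r,t}\|<\infty$. Indeed, the mollified drifts are bounded and $|\mathfrak b(r,z,s)|\le Cs^{1/\alpha}$. So it suffices to enlarge $C$.\qed

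\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec-test}

\subsection{Regularity of the transition densities}

Let $U$ be $\Gamma$ or one of the $H^j$. Uniformly in $U$, for every $\eps>0$,
\begin{equation}\label{nearfree}
\|U_{r,r+s}-G_s\|\le Cs^{\vartheta-\eps}.
\end{equation}
For $U=H^j$ and $s\le\tau_j$, this is \eqref{short}. Otherwise, use \eqref{limit} to replace $U$ by $H^i$, where $\tau_{i+1}<s\le\tau_i$.

For a small $\eps>0$, set $\ell_j:=2^{-j\alpha(1-\eps)}$ and $\delta_1:=\alpha(1-\eps)(\vartheta-\eps)$, so that $\delta_1\to\delta$ as $\eps\to0$. By \eqref{expdecay}, $G_{\ell_j}$ damps the $j$-th block faster than any power of $2^{-j}$. By \eqref{nearfree},
\begin{equation}\label{block}
\|U_{r,r+s}-G_s\|\le C2^{-j\delta_1}\qquad\text{for }s\le\ell_j .
\end{equation}

\begin{lemma}[Forward and backward regularity]\label{lem-reg}
Let $0<\sigma<\sigma'<\delta$. Uniformly in $U$, for bounded $\phi$ and for $F\in\cC^{\sigma'}$,
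\begin{gather*}
\|U_{0,s}\phi\|_{L^\infty}\le Cs^{-\sigma'/\alpha}\|\phi\|_{\cC^{-\sigma}},\qquad
\|U_{s,T}F\|_{\cC^{\sigma'}}\le C\|F\|_{\cC^{\sigma'}},\\
\|U_{s,T}F\|_{\cC^{2\sigma'}}\le C\|F\|_{\cC^{\sigma'}}\qquad\text{if }s\le T/2 .
\end{gather*}
\end{lemma}
\begin{proof}
Take $\eps$ so small that $\sigma<(1-\eps)\sigma'$ and $\delta_1>(1+\eps)\sigma'$.

If $\ell_j\le s$, we write $U_{0,s}=U_{0,s-\ell_j}U_{s-\ell_j,s}$ and compare the second factor with $G_{\ell_j}$. This gives $\|U_{0,s}\Pi_j\phi\|_{L^\infty}\le C2^{j(\sigma-\delta_1)}\|\phi\|_{\cC^{-\sigma}}$, which is summable in $j$. Each remaining block contributes at most $2^{j\sigma}\|\phi\|_{\cC^{-\sigma}}$, and $\sum_{\ell_j>s}2^{j\sigma}\le Cs^{-\sigma'/\alpha}$. This proves the first bound.

Now let $\ell=\ell_j\wedge(T-s)$ and $u=U_{s+\ell,T}F$. Then
\[
\Pi_jU_{s,T}F=\Pi_jG_\ell u+\Pi_j(U_{s,s+\ell}-G_\ell)u .
\]
If $\ell=\ell_j$, the first term decays faster than any power of $2^{-j}$. Otherwise $u=F$, and it is at most $C2^{-j\sigma'}\|F\|_{\cC^{\sigma'}}$. The second term is at most $C2^{-j\delta_1}\|F\|_{L^\infty}$ by \eqref{block}. This proves the second bound.

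If $s\le T/2$, then $\ell=\ell_j$ for all large $j$. The kernel $U_{s,s+\ell}-G_\ell$ annihilates constants, and we now know that $\|u\|_{\cC^{\sigma'}}\le C\|F\|_{\cC^{\sigma'}}$. The second term is therefore at most $C2^{-j\delta_1}\ell_j^{\sigma'/\alpha}\|F\|_{\cC^{\sigma'}}\le C2^{-2j\sigma'}\|F\|_{\cC^{\sigma'}}$. This proves the third bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

We use Case II, with $\sigma<\sigma'<\kappa$ both close to $\kappa$, and with $\cK$ a large ball of $C([0,T],\cC^{\sigma'})$. Let $\|F\|_{\cC^\kappa}\le1$, and let $(V,U)$ be a pair of small step $h$. Choose grid points $0=s_0<s_1=h<\dots<s_N=T$ such that
\[
s_{i+1}-s_i\le s_i\wedge t_*\quad(i\ge1),\qquad N\le C/t_* .
\]
Set $\Delta_i:=V_{s_i,s_{i+1}}-U_{s_i,s_{i+1}}$ and $u_i:=U_{s_{i+1},T}F$. By Proposition \ref{prop} and the Borel--Cantelli lemma, we may assume that $\|\Delta_i\|_\sY\le h^{-3\eta}e_h$ for all $i$. A telescopic sum gives
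\[
(V_{0,T}-U_{0,T})F=\sum_{i<N}U_{0,s_i}\Delta_iu_i+\sum_{i<N}U_{0,s_i}\Delta_i(V_{s_{i+1},T}-U_{s_{i+1},T})F .
\]
By \eqref{pair}, each term of the second sum is at most $Ch^{2\vartheta-2\eta}\le Ch^{-3\eta}e_h$. For the first sum, we use $\Delta_i1=0$ to write
\[
\Delta_iu_i=\int\Delta_i(\cdot,\cdot+z)\,\big(u_i(\cdot+z)-u_i\big)\dd z .
\]
For $i=0$, \eqref{pair} and Lemma \ref{lem-reg} bound this function by $Ch^{\vartheta-\eta+\sigma'/\alpha}\le Ch^{-3\eta}e_h$. For $i\ge1$, Lemma \ref{lem-reg} and \eqref{product} give
\[
\|U_{0,s_i}\Delta_iu_i\|_{L^\infty}\le Cs_i^{-\sigma'/\alpha}\,h^{-3\eta}e_h\int\bar p_{s_{i+1}-s_i}(z)\,\|u_i(\cdot+z)-u_i\|_{\cC^{\sigma'}}\dd z .
\]
If $s_{i+1}\le T/2$, then $u_i$ is bounded in $\cC^{2\sigma'}$, and the integral is at most $C(s_{i+1}-s_i)^{\sigma'/\alpha}\le Cs_i^{\sigma'/\alpha}$. Otherwise $s_i\ge T/4$, and the integral is bounded. Altogether,
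\[
\|(V_{0,T}-U_{0,T})F\|_{L^\infty}\le Ch^{\frac{\delta+\sigma}\alpha-3\eta-5\eta/\mu}.
\]
Choose first $\sigma$ and $\sigma'$, and then $\eta$, so that this exponent is positive and exceeds $(\delta+\kappa-\eps)/\alpha$. Summing the bound over the pairs $(\Gamma^h,H^j)$ and $(H^{k+1},H^k)$, $k\ge j$, proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm3}}

We show that $\Gamma$ oscillates with amplitude about $2^{-j\delta}$ at every large frequency $2^j$. The scheme cannot reproduce these oscillations when $2^j\gg h^{-1/\alpha}$.

For a bounded function $\pi$ and a kernel $A$, write $\pi A(y):=\int_{\R^d}\pi(x)A(x,y)\dd x$. Let $\pi_t:=1\Gamma_{0,t}$. This function is periodic, nonnegative and bounded, and its mean is one. The identity $\pi_t=\pi_{t-\ell_j}\Gamma_{t-\ell_j,t}$ and \eqref{block} give $\|\Pi_j\pi_t\|_{L^\infty}\le C2^{-j\delta_1}$ for $t\ge T/2$. Hence $\pi_t$ is bounded in $\cC^{\delta/2}$ for such $t$. Using \eqref{nearfree} once more,
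\begin{equation}\label{pi}
|\pi_{T-s}(x)-\pi_T(y)|\le C\big(s^{\vartheta/2}+|x-y|^{\delta/2}\big),\qquad s\le T/2 .
\end{equation}

\paragraph{Expansion at high frequency.}
We claim that, for some $c>0$,
\begin{equation}\label{expansion}
\|\Pi_j\pi_T+\pi_T\,\Pi_jW\|_{L^\infty}\le C2^{-j(\delta+c)} .
\end{equation}
Let $j$ be large and $s=\ell_j$, where the parameter $\eps$ in $\ell_j$ is small in terms of $\alpha$ and $\beta$. Set $A:=(\Gamma_{T-s,T}-G_s)\Pi_j$, regarded as a kernel of duration $s$. The kernel of $\Pi_j$ is bounded by $C\bar p_{2^{-j\alpha}}$, so $\|A\|\le Cs^{\vartheta-\eps}$. By \eqref{expdecay} and \eqref{pi}, uniformly in space,
\[
\Pi_j\pi_T=\Pi_jG_s\pi_{T-s}+\pi_{T-s}A=\pi_T\cdot(1A)+O\big(s^{3\vartheta/2-\eps}\big).
\]
To compute $1A$, choose $i$ with $\tau_{i+1}<s^{1+\vartheta/2}\le\tau_i$, and let $a=\rho^0_{\tau_i}*b$. Since $|\beta|/\alpha<1/2$, \eqref{smooth} gives $s^\nu\|a\|_{L^\infty}\le Cs^{3\vartheta/4}$. By \eqref{limit}, and by Lemma \ref{lem-step}(i) for an exact step of length $s$,
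\[
\Big\|\Gamma_{T-s,T}-G_s-\int_{T-s}^TG_{u-T+s}\,a(u)\cdot\nabla G_{T-u}\dd u\Big\|\le Cs^{\vartheta+\vartheta^2/3}+Cs^{3\vartheta/2}.
\]
The integral here is the first-order term of the Duhamel series \eqref{duhamel} below. For large $j$ we have $\Pi_ja=\Pi_jb$, because $2^j\tau_i^{1/\alpha}\to0$. Integrating over the starting point, and then by parts, we get
\[
1A=-\int_{T-s}^T\Pi_jG_{T-u}\dv b(u)\dd u+O\big(s^{\vartheta+\vartheta^2/3}\big).
\]
By \eqref{expdecay} and (H3), $b^R$ contributes $O(2^{-j(\alpha-1-\eps)})$ to this integral, and $\alpha-1>\delta$. For $b^G$, \eqref{expdecay} allows us to extend the integral to $[0,T]$, with an error smaller than any power of $2^{-j}$. For small $\eps$, all these errors are $O(2^{-j(\delta+c)})$. This proves \eqref{expansion}.

\paragraph{Lower bound.}
Let $\zeta\in(0,c)$ be rational. By stationarity and (ND), for large $j$, $\Pi_jW(y)$ is a centered Gaussian variable with variance $\gtrsim2^{-2j\delta}$. Hence
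\[
\Pb\big(|\Pi_jW(y)|\le2^{-j(\delta+\zeta)}\big)\lesssim2^{-j\zeta}.
\]
We integrate this bound in $y$, and apply Markov's inequality and the Borel--Cantelli lemma. Almost surely, for every ball with rational center and radius and for all large $j$, we then have $|\Pi_jW|>2^{-j(\delta+\zeta)}$ on at least half of the ball. The function $\pi_T$ is continuous with mean one, so it exceeds $1/2$ on one of these balls. By \eqref{expansion},
\[
\|\Pi_j\pi_T\|_{L^1}\ge C^{-1}2^{-j(\delta+\zeta)}\qquad\text{for all large }j .
\]
Let $F:=\Pi_j\operatorname{sign}(\Pi_j\pi_T)$. This function is periodic, $\|F\|_{\B^\kappa_\infty}\lesssim2^{j\kappa}$, and
\[
\int_{[0,2\pi]^d}\Gamma_{0,T}F(x)\dd x=\int_{[0,2\pi]^d}\pi_T(y)F(y)\dd y=\|\Pi_j\pi_T\|_{L^1}.
\]
By \eqref{scheme}, the law of $X^h_T$ is the convolution of a probability measure with $g_h$. The integral of $F$ against any such law is at most $\|G_hF\|_{L^\infty}\lesssim\exp(-c'h2^{j\alpha})$ in absolute value. Take the least $j$ with $2^j\ge h^{-(1+\zeta)/\alpha}$. This last quantity is then smaller than any power of $h$, and for small $h$
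\[
\mathcal E_\kappa(h)\ge C^{-1}h^{(1+\zeta)(\delta+\kappa+\zeta)/\alpha}.
\]
Since $\zeta$ can be taken arbitrarily small, the theorem follows.\qed

\section{Proof of the technical lemmas}\label{sec-lemmas}

\subsection{Proof of Lemma \ref{lem-lin}}

We have $SA=\sum_{j+l=K-1}G_{jt}AG_{lt}$. The two terms with $j=0$ or $l=0$ have norm $\lesssim\|A\|_\sE$. Let $j,l\ge1$, and write $m=m(A)$ and $\lambda=(lt)^{1/\alpha}$. Since $A1=0$,
\[
AG_{lt}(x,x+z)=-m(x)\cdot\nabla g_{lt}(z)+\int A(x,x+u)\,\theta(z,u)\dd u,
\]
where $\theta(z,u):=g_{lt}(z-u)-g_{lt}(z)+u\cdot\nabla g_{lt}(z)$.

\paragraph{The Taylor remainder.}
By \eqref{grad} and \eqref{pbar},
\[
|\theta(z,u)|\lesssim\Big(\frac{|u|^2}{\lambda^2}\wedge\frac{|u|}\lambda\Big)\bar p_{lt}(z)+\mathbf 1_{|u|>\lambda}\,\bar p_{lt}(z-u).
\]
For $|u|>\lambda$ we have $\bar p_t(u)\lesssim l^{-1}\bar p_{lt}(u)$. Hence
\[
\int\bar p_t(u)\,|\theta(z,u)|\dd u\lesssim\frac{\log(1+l)}l\,\bar p_{lt}(z),
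\]
where the logarithm is only needed for $\alpha=2$. After multiplication by $G_{jt}$ and summation over $l$, the remainders contribute $\lesssim(\log K)^2\|A\|_\sE$.

\paragraph{The first-order term.}
It contributes to $G_{jt}AG_{lt}(x,x+z)$ the quantity
\[
\int m(x+u)\cdot\Phi(u)\dd u=\int G_tm(x+u)\cdot\Phi(u)\dd u+\int m(x+u)\cdot(\Phi-G_t\Phi)(u)\dd u,
\]
where $\Phi(u):=-g_{jt}(u)\nabla g_{lt}(z-u)$. By \eqref{grad} and \eqref{pbar},
\begin{align*}
\int|\Phi|&\lesssim(lt)^{-1/\alpha}\,\bar p_{Kt}(z),\\
\int|\Phi-G_t\Phi|&\lesssim t^{1/\alpha}\int|\nabla\Phi|\lesssim(lt)^{-1/\alpha}\big(j^{-1/\alpha}+l^{-1/\alpha}\big)\,\bar p_{Kt}(z).
\end{align*}
We have $\sum_{l<K}l^{-1/\alpha}\lesssim K^\nu$. Since $2/\alpha\ge1$, we also have $\sum_{j+l=K-1}l^{-1/\alpha}(j^{-1/\alpha}+l^{-1/\alpha})\lesssim\log K$. Together with $t^{-1/\alpha}\|m\|_\sE\lesssim\|A\|_\sE$, this proves the lemma.\qed

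\subsection{Proof of Lemma \ref{lem-step}}

For the Euler step,
\[
D^kQ[a](\phi_1,\dots,\phi_k)(r,x,x+z)=(-h)^k(\phi_1\otimes\dots\otimes\phi_k)(r,x)\cdot\nabla^kg_h\big(z-ha(r,x)\big).
\]
If $c_0\le1$, then $h|a|\le h^{1/\alpha}$. So (i) and the first assertion of (ii) follow from \eqref{grad} and \eqref{pbar}.

For an exact step, iterating the Duhamel formula gives
\begin{equation}\label{duhamel}
Q[a]=G_h+\sum_{n\ge1}\int_{0<u_1<\dots<u_n<h}G_{u_1}\,a(r+u_1)\cdot\nabla G_{u_2-u_1}\cdots a(r+u_n)\cdot\nabla G_{h-u_n}\dd u .
\end{equation}
The kernel $a\cdot\nabla G_u$ is a linear average of weight $\lesssim u^{-1/\alpha}$. The $n$-th term is therefore an $n$-linear average of weight at most $C(Ch^\nu)^n$. For small $c_0$, the series converges and can be differentiated term by term. This gives the same two assertions.

It remains to treat $\cB_k$. Call \emph{admissible} a finite sum of averages of the form described at the end of (ii), and let $\bar f(r,x):=\int_0^hf(r+u,x)\dd u$. It is enough to show that, for each kind of step,
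\begin{equation}\label{frozen}
D^kQ[0](\cM f_1,\dots,\cM f_k)-(\bar f_1\otimes\dots\otimes\bar f_k)\cdot\nabla^kG_h\quad\text{is admissible.}
\end{equation}
For $u\le h$, both $G_uf-f$ and $\rho_\tau*f-f$ are convolutions of $\nabla f$ with measures of total variation $\lesssim h^{1/\alpha}$. This proves \eqref{frozen} for the Euler step. For an exact step, it allows us to replace $\cM f_i$ by $f_i$.

We then move the $f_i$ to the left in \eqref{duhamel}. Let $\Psi\phi(x)=\int\chi(w)\phi(x+w)\dd w$ be either $G_u$ or $\partial_iG_u$. Integrating by parts,
\[
(\Psi\,f\cdot\nabla-f\cdot\nabla\,\Psi)\phi(x)=-\int\dv_w\big[\chi(w)\big(f(x+w)-f(x)\big)\big]\,\phi(x+w)\dd w .
\]
By \eqref{grad}, $|\chi(w)|+|w||\nabla\chi(w)|$ is $\lesssim\bar p_u(w)$ in the first case, and $\lesssim u^{-1/\alpha}\bar p_u(w)$ in the second. The commutator is thus a linear average in $\nabla f$, of weight $\lesssim1$ or $\lesssim u^{-1/\alpha}$ respectively.

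For $k=1$, commuting $f_1\cdot\nabla$ with $G_{u_1}$ produces an error of weight $\lesssim h=h^{\nu+1/\alpha}$, and leaves $\bar f_1\cdot\nabla G_h$. For $k=2$, we commute the first drift with $G_{u_1}$, and then the second drift with the resulting operators $\partial_iG_{u_2}$. The errors have total weight
\[
\lesssim\int_{0<u_1<u_2<h}\big((h-u_2)^{-1/\alpha}+u_2^{-1/\alpha}\big)\dd u\lesssim h^{2-1/\alpha}=h^{2\nu+1/\alpha}.
\]
After summation over the two orderings of $f_1$ and $f_2$, what is left is $(\bar f_1\otimes\bar f_2)\cdot\nabla^2G_h$. This proves \eqref{frozen}.\qed

\subsection{Proof of Lemma \ref{lem-cons}}

If $A1=0$, then $m(G_uAG_v)=G_um(A)$. Since $\Lambda_t=\sum_{j+l=t/h-1}G_{jh}\Lambda_hG_{lh}$, it follows that
\[
m(\Lambda_t)(r)=\sum_{j<t/h}G_{jh}\,m(\Lambda_h)(r+jh).
\]
Let $I_tf(r):=\int_0^tG_uf(r+u)\dd u$. We have $m(a\cdot\nabla G_u)=a$. The formulas in the previous proof therefore give $m(\Lambda_t)=I_tf$ for the Euler step, and $m(\Lambda_t)=\rho_\tau*I_tf$ for an exact step.

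Since $\rho$ is even, $\|\rho_\tau*\phi-\phi\|_{\B^s_p}\lesssim h^{2/\alpha}\|\nabla^2\phi\|_{\B^s_p}$. By \eqref{smooth},
\[
\|G_tm(\Lambda_t-\Lambda'_t)\|_{\B^s_p}\lesssim t\,h^{2/\alpha}\|G_t\nabla^2f\|_{\B^s_p}\lesssim t\,(h/t)^{2/\alpha}\,t^{\frac{s'-s}\alpha}\|f\|_{\B^{s'}_p}.
\]
Finally $t(h/t)^{2/\alpha}\le h$, because $t\ge h$ and $\alpha\le2$.\qed

\subsection{Proof of Lemma \ref{lem-conc}}

For $f\in\cK$ we have $F(b^G+f)=F(b^G)+\int_0^1DF(b^G+\lambda f)f\dd\lambda$, and $\lambda f\in\cK$. The integral is $\prec L$ by assumption. It remains to estimate $F(b^G)$.

\paragraph{Crude bounds.}
Fix $s_0\in(-1,\beta)$. Because of the cutoff, Lemma \ref{lem-step}(i) and \eqref{M} show that $b\mapsto P_h(b)$ is $C^1$ on $C([0,T],\cC^{s_0})$. They also give $\|P_h(b)\|\lesssim1$ and $\|DP_h(b)f\|\lesssim h^{-1}\|f\|_{\cC^{s_0}}$ for \emph{every} $b$. Now $m(P_t)=\sum_{j<t/h}P_h^j\,m(P_h)$, and the Markov kernel $P_h$ is a contraction of $L^\infty$. Hence there is a deterministic $C$ such that, for every $b$ and small $h$,
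\begin{equation}\label{crude}
\|F(b)\|_{L^\infty}+\|\nabla F(b)\|_{L^\infty}\le h^{-C},\qquad\|DF(b)f\|_{L^\infty}\le h^{-C}\|f\|_{\cC^{s_0}} .
\end{equation}

\paragraph{Symmetry.}
Fix $r$, $x$ and $j$. Let $\Phi(b)$ be a coordinate of $2^{js}\Pi_jF(b)(r,x)$ if $s\ne0$, and of $F(b)(r,x)$ if $s=0$. Let $\tilde b(u,y):=-b(u,2x-y)$. The functions $g_u$ and $\rho$ are even and $\psi$ is odd. Therefore
\[
P_t(\tilde b)(r,y,y')=P_t(b)(r,2x-y,2x-y'),\qquad F(\tilde b)(r,y)=-F(b)(r,2x-y).
\]
The blocks $\Pi_j$ are radial, so $\Phi(\tilde b)=-\Phi(b)$. By \eqref{reflect}, $\E\Phi(b^G)=0$.

\paragraph{Concentration.}
Let $\eps>0$ and $n\ge2$. The variable $\sup_{f\in\mathcal H_1}|D\Phi(b^G)f|$ is at most $h^{-\eps}L$ with overwhelming probability. By \eqref{crude}, it is always bounded by a fixed power of $1/h$, as long as $j\lesssim\log(1/h)$. Since $L\ge h^2$, the inequality \eqref{poincare} gives $\E|\Phi(b^G)|^n\lesssim(h^{-\eps}L)^n$. Hence
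\[
\Pb\big(|\Phi(b^G)|>h^{-2\eps}L\big)\lesssim h^{n\eps},
\]
uniformly in $r$, $x$ and such $j$.

By \eqref{crude}, $2^{js}\|\Pi_jF\|_{L^\infty}\lesssim2^{j(s-1)}h^{-C}$, which is at most $h^2$ unless $j\lesssim\log(1/h)$. For the remaining blocks, or for $F$ itself if $s=0$, \eqref{crude} allows us to restrict $x$ to a grid with polynomially many points, up to an error $h^2$. There are at most $T/h$ values of $r$. As $n$ is arbitrary, a union bound gives $\|F(b^G)\|_{\B^s_\infty}\prec L$.\qed

\end{document}
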